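\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{defin}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\omu}{\widehat{\mu}}
\newcommand{\ol}{\overline}

\title{Hyperfinite actions on countable sets via compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ab\'ert and Elek that characterizes
hyperfinite permutation actions by F{\o}lner sequences and by invariant means.
A compactness argument replaces the use of local statistics and the
approximation of graphings. We also give elementary proofs of their results on
van Douwen's question and on topologically free profinite actions.
\end{abstract}

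\section{Introduction}

Consider an action of a countable group $\Gamma$ on a countably infinite set
$X$. A \emph{mean} is a finitely additive probability measure defined on all
subsets of $X$, and the action is \emph{amenable} if it preserves a mean. There
are two other classical ways to express this. The action has a F{\o}lner
sequence, or its extension to the Stone--\v{C}ech compactification $\beta X$
preserves a regular Borel probability measure.

A probability measure preserving (p.m.p.) action on a compact space $Z$ is
\emph{hyperfinite} if there are Borel equivalence relations
$E_1\subseteq E_2\subseteq\dots\subseteq Z\times Z$ with finite classes such
that the orbit of almost every point is the union of its $E_n$-classes.
Ab\'ert and Elek \cite{AE} carried this notion over to permutation actions.

\begin{defin}
The action of $\Gamma$ on $X$ is \emph{hyperfinite} if its extension to
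$\beta X$ is hyperfinite with respect to some invariant regular Borel
probability measure.
\end{defin}

Fix a finite symmetric generating set $S$ of $\Gamma$. The \emph{Schreier
graph} of an action joins $x$ to $sx$ whenever $s\in S$ and $sx\neq x$. We
identify a set of vertices with the subgraph it induces, and call it
\emph{$K$-fragmented} if each of its components has at most $K$ points. It is
\emph{fragmented} if this holds for some integer $K$.

Nonempty finite sets $F_n\subseteq X$ form a \emph{F{\o}lner sequence} if the
number of edges leaving $F_n$ is $o(|F_n|)$. Following Elek \cite{El}, the
sequence is \emph{hyperfinite} if for every $\e>0$ there are $K$ and sets
$Y_n\subseteq F_n$ such that, for all $n$, we have $|Y_n|<\e|F_n|$ and
$F_n\setminus Y_n$ is $K$-fragmented. Our main purpose is to give a simple
proof of the following theorem.

\begin{theorem}[Ab\'ert--Elek]\label{main}
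For an action of a finitely generated group on a countably infinite set $X$,
these conditions are equivalent.
\begin{enumerate}
\item[1)] The action is hyperfinite.
\item[2)] The Schreier graph contains a hyperfinite F{\o}lner sequence.
\item[3)] Some invariant mean $\mu$ has the following property: for every
$\e>0$ there is $Y\subseteq X$ such that $\mu(Y)<\e$ and $X\setminus Y$ is
fragmented.
\end{enumerate}
\end{theorem}

The main difficulty is that 1) concerns Borel subsets of $\beta X$, while a
mean sees only the clopen ones. In \cite{AE} this is handled by showing that
$X$ and $\beta X$ have the same statistics of rooted labeled balls,
approximating Borel subgraphings by clopen ones, and controlling the large
components that the approximation creates. We approximate from inside instead,
which cannot enlarge a component. The point is then purely topological:
\emph{a compact subset of $\beta X$ with finite components has a fragmented
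clopen neighborhood}. As in \cite{AE}, we obtain the equivalence of 1) and 3)
for each invariant mean separately.

For the equivalence of 2) and 3) we keep the plan of \cite{AE}, which takes an
ultralimit in one direction and selects a good component in the other. The
selection is reduced to averaging one function along one permutation.

We know of no other proof of Theorem \ref{main}, but there is closely related
work. Elek and Tim\'ar \cite{ET} proved a version of our Lemma
\ref{transfer}(a) for Cayley graphs. Alekseev and Biz \cite{AB} related
hyperfiniteness of a sequence of finite graphs to that of its measured coarse
boundary groupoid. Passing between bounded pieces of $X$ and open subsets of
$\beta X$ is also a theme of the work of Guentner, Willett and Yu \cite{GWY}
on dynamic asymptotic dimension.

The proof of Theorem \ref{main} occupies Sections \ref{stone}--\ref{graphing}.
The last two sections, which are not needed for it, treat the other two
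theorems of \cite{AE}. The first concerns a question of van Douwen \cite{Dou}
about the free group $\FF=\langle s,t\rangle$. An action is \emph{almost free}
if all nontrivial elements have finite fixed point sets.

\begin{theorem}\label{douwen}
Let $H$ be a countably infinite amenable group.
\begin{enumerate}
\item No almost free action of $\FF$ on $H$ preserves every $H$-invariant mean.
\item If $H$ is finitely generated, then some faithful transitive action of
$\FF$ on $H$ preserves every $H$-invariant mean.
\end{enumerate}
\end{theorem}

In \cite{AE} the first part is proved for finitely generated $H$ using sofic
approximations, and the second uses a theorem of Seward \cite{Sew} on
translation-like actions. We need neither tool.

\begin{theorem}\label{profinite}
The group $\FF$ has a faithful, ergodic, profinite p.m.p.\ action which is both
hyperfinite and topologically free.
\end{theorem}

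Following examples of Bergeron and Gaboriau \cite{BG} and of Grigorchuk and
Nekrashevych \cite{GN}, Ab\'ert and Elek found such an action of the free
product of four groups of order two. They use the hyperfiniteness of planar
graphs, which we replace by the Borel--Cantelli lemma.

\section{Clopen sets in the Stone--\v{C}ech compactification}\label{stone}

We use the following standard facts. The space $\beta X$ is compact Hausdorff,
$X$ is dense in it, and permutations of $X$ extend uniquely to homeomorphisms.
Taking closures, $A\mapsto\ol A$, is an isomorphism from the Boolean algebra of
subsets of $X$ onto that of clopen subsets of $\beta X$, and $\ol A\cap X=A$.
The clopen sets form a base. By the Riesz representation theorem, the formula
$$\omu(\ol A)=\mu(A)\qquad(A\subseteq X)$$
defines a bijection between means $\mu$ on $X$ and regular Borel probability
measures $\omu$ on $\beta X$. It commutes with the action, so $\mu$ is
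invariant exactly when $\omu$ is.

The next lemma is classical, see Kat\v{e}tov \cite{Kat} and Frol\'{\i}k
\cite{Fro}.

\begin{lemma}\label{fix}
The fixed point set of any $\gamma\in\Gamma$ in $\beta X$ is clopen.
\end{lemma}

\begin{proof}
Let $X_0$ be the fixed point set in $X$. The edges $\{x,\gamma x\}$ form a
graph of degree at most two on $X\setminus X_0$. Color it properly with three
colors, with classes $X_1,X_2,X_3$. The four sets $\ol{X_j}$ partition
$\beta X$. Now $\gamma$ fixes $\ol{X_0}$ pointwise, while
$\gamma\ol{X_j}\cap\ol{X_j}=\ol{\gamma X_j\cap X_j}=\emptyset$ for $j=1,2,3$.
\end{proof}

\section{Hyperfinite F{\o}lner sequences}\label{folner}

Call an invariant mean \emph{geometrically hyperfinite} if it is as in 3), that
is, if there are fragmented sets of mean arbitrarily close to $1$. (In
\cite[Section 3]{AE} edges are deleted rather than vertices. This is
equivalent, since the degrees are bounded.)

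Note that \emph{a permutation moving all points by a bounded distance in the
Schreier graph preserves every invariant mean}. Indeed, $X$ splits into
finitely many pieces on each of which it agrees with an element of $\Gamma$.

\begin{propo}\label{twothree}
A geometrically hyperfinite mean exists if and only if a hyperfinite F{\o}lner
sequence exists.
\end{propo}

\begin{proof}
Let $\mu$ be geometrically hyperfinite. For $i\geq1$ choose a $K_i$-fragmented
set $A_i$ of mean so close to $1$ that
$B_i=(X\setminus A_i)\cup S(X\setminus A_i)$ has mean less than $4^{-i}$. Fix
$n$ and put
$$f=\sum_{i=1}^n2^i\,1_{B_i}\,,\qquad\mbox{so that}\quad\int f\,d\mu<1\,.$$
Let $\tau$ permute each component of $A_n$ in a single cycle and fix all other
points. It preserves $\mu$ by the remark above. So for $m=K_n!$ the function
$\frac1m\sum_{j=1}^m f\circ\tau^j$ has integral less than $1$. Its values are
the averages of $f$ over the cycles of $\tau$. Hence $f$ has average less than
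$1$ on some cycle $F_n$, and
$$|F_n\cap B_i|<2^{-i}|F_n|\qquad(1\leq i\leq n)\,.$$
In particular $F_n\not\subseteq B_n$, so $F_n$ is a component of $A_n$. Every
edge leaving it therefore starts in $F_n\cap B_n$, and $(F_n)$ is a F{\o}lner
sequence. Given $\e>0$, take $i$ with $2^{-i}<\e$. Delete $F_n\cap B_i$ from
$F_n$ if $n\geq i$, and delete nothing if $n<i$. All remaining components have
at most $\max(K_1,\dots,K_i)$ points, so the sequence is hyperfinite.

Conversely, let $(F_n)$ be a hyperfinite F{\o}lner sequence. If some $F_n$ has
no outgoing edge, the uniform measure on it is the required mean. Otherwise
$|F_n|\to\infty$, and after passing to a subsequence,
$P_n=F_1\cup\dots\cup F_{n-1}$ has size $o(|F_n|)$. For a nonprincipal
ultrafilter $\omega$ on $\N$, the mean
\begin{equation}\label{limit}
\mu(A)=\lim_\omega\frac{|A\cap F_n|}{|F_n|}
\end{equation}
is invariant by the F{\o}lner property. Given $\e>0$, take $K$ and $Y_n$ from
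the definition of hyperfiniteness. Let $W_n$ consist of the points of
$F_n\setminus(Y_n\cup P_n)$ with no neighbor outside $F_n$. For $m<n$, the set
$W_m$ and all its neighbors lie in $P_n$, which misses $W_n$. Thus
$W=\bigcup_nW_n$ is $K$-fragmented, and $\mu(W)\geq1-\e$.
\end{proof}

\section{Compact sets in the graphing}\label{graphing}

We now work in the Schreier graph of the action on $\beta X$. Let
$T_k\subseteq(\beta X)^k$ be the set of $k$-tuples of distinct points that
induce a connected subgraph. A set $B\subseteq\beta X$ is $K$-fragmented if and
only if its Cartesian power $B^{K+1}$ misses $T_{K+1}$.

\begin{lemma}\label{tuples}
The set $T_k$ is compact, and $T_k\cap X^k$ is dense in it.
\end{lemma}

\begin{proof}
Consider the finitely many maps $\phi(z)=(g_1z,\dots,g_kz)$, where the
$g_i\in\Gamma$ have word length less than $k$. Their images cover $T_k$.
Whether $\phi(z)\in T_k$ depends only on which of the equations $g_iz=g_jz$ and
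$sg_iz=g_jz$ $(s\in S)$ hold. So $U_\phi=\phi^{-1}(T_k)$ is clopen by Lemma
\ref{fix}. Thus $T_k$ is the finite union of the compact sets $\phi(U_\phi)$,
and $\phi(U_\phi\cap X)\subseteq X^k$ is dense in $\phi(U_\phi)$.
\end{proof}

\begin{lemma}\label{transfer}
\mbox{}
\begin{enumerate}
\item[(a)] If $A\subseteq X$ is fragmented, then so is $\ol A$.
\item[(b)] If $C\subseteq\beta X$ is compact and has finite components, then
$C\subseteq\ol A$ for some fragmented $A\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $A^k$ misses $T_k$, then the open set $(\ol A)^k$ misses the dense
subset $T_k\cap X^k$. Hence it misses $T_k$.

(b) The points of $C$ whose component in $C$ has at least $k$ elements form a
compact set, namely the projection of $C^k\cap T_k$ to the first coordinate.
These sets decrease and have empty intersection, so $C^k\cap T_k=\emptyset$ for
some $k\geq2$. Now let $\ol A$ range over the clopen sets containing $C$. The
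compact sets $(\ol A)^k\cap T_k$ form a family closed under finite
intersections, and their intersection is $C^k\cap T_k=\emptyset$. So one of
them is empty.
\end{proof}

It remains to combine this lemma with the usual exhaustion argument for
hyperfinite relations (compare \cite{KM}).

\begin{propo}\label{onethree}
An invariant mean $\mu$ is geometrically hyperfinite if and only if the action
on $(\beta X,\omu)$ is hyperfinite.
\end{propo}

\begin{proof}
Suppose that the relations $E_n$ witness hyperfiniteness, and let $\e>0$. The
Borel sets
$$D_n=\{z\in\beta X\,\mid\,(z,sz)\in E_n\mbox{ for all }s\in S\}$$
increase to a set of full measure. Each component of $D_n$ lies in an
$E_n$-class, so it is finite. By regularity, some $D_n$ contains a compact set
$C$ with $\omu(C)>1-\e$. Lemma \ref{transfer}(b) gives a fragmented
$A\subseteq X$ with $\mu(A)=\omu(\ol A)\geq\omu(C)>1-\e$.

Conversely, take fragmented sets $A_i\subseteq X$ with $\mu(A_i)>1-2^{-i}$. The
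compact sets $C_n=\bigcap_{i\geq n}\ol{A_i}$ increase to a set of full measure,
and they are fragmented by Lemma \ref{transfer}(a). Let the classes of $E_n$ be
the components of $C_n$ and the singletons outside $C_n$. These relations
increase and have finite classes. They are Borel, since $E_n$ is the union of
the diagonal and the projections of the compact sets $C_n^k\cap T_k$ $(k\geq2)$
to the first two coordinates. As $\Gamma$ is countable and preserves $\omu$,
almost every point has its whole orbit in $\bigcup_nC_n$. Any finite path in
such an orbit lies in a single $C_n$, so its endpoints are $E_n$-equivalent.
\end{proof}

Propositions \ref{twothree} and \ref{onethree} give
2)$\,\Leftrightarrow\,$3) and 1)$\,\Leftrightarrow\,$3). This proves Theorem
\ref{main}.

\section{On van Douwen's question}

Here we prove Theorem \ref{douwen}. We let $H$ act on itself on the left, the
other convention being symmetric.

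\begin{proof}[Proof of part 1]
Let $\FF$ act almost freely on $H$. Take a F{\o}lner sequence of $H$, that is,
nonempty finite sets with $|hF_n\triangle F_n|=o(|F_n|)$ for every $h\in H$.
Right translations of the $F_n$ preserve this property and can move $F_n$ off
any given finite set. So we may arrange inductively that
\begin{itemize}
\item no point of $F_n$ is fixed by a nontrivial element of $\FF$ of length at
most $|F_n|$;
\item $F_n$ is disjoint from $sF_m\cup tF_m$ whenever $m\neq n$.
\end{itemize}
By the first condition, the arrows $x\to sx$ and $x\to tx$ inside $F_n$ form a
forest, with no loops or multiple edges. Counting its edges gives
$$|F_n\cap sF_n|+|F_n\cap tF_n|<|F_n|\,.$$
Put $A=\bigcup_nF_n$. The $H$-invariant mean (\ref{limit}) has $\mu(A)=1$, but
$\mu(sA)+\mu(tA)\leq1$ by the second condition. So it is not $\FF$-invariant.
\end{proof}

For the second part we fix a Cayley graph of $H$. The ordering of a tree used
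in the next lemma is the classical one of Sekanina and Karaganis, see
\cite{Kar}.

\begin{lemma}\label{cycles}
Given positive integers $N_n$, there is a permutation of $H$ that moves points
by distance at most $3$ and whose cycles $P_1,P_2,\dots$ are finite, with
$|P_n|\geq N_n$.
\end{lemma}

\begin{proof}
Enumerate $H$. Suppose that all components of
$H\setminus(P_1\cup\dots\cup P_{n-1})$ are infinite. Remove from this set a
connected set of $N_n$ points containing its first element. This leaves
finitely many finite components, all adjacent to the removed set. Add them to
that set to obtain $P_n$. In this way $H$ is partitioned into finite connected
sets.

A finite rooted tree can be listed in steps of length at most $3$, starting at
the root and ending within distance $1$ of it. Indeed, by induction, write the
root and then the reversed lists of the subtrees at its children. Apply this to
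a spanning tree of each $P_n$ and close the list into a cycle.
\end{proof}

\begin{proof}[Proof of part 2]
List the nontrivial reduced words of $\FF$ as $w_1,w_2,\dots$, and let $s$ act
as in Lemma \ref{cycles} with $N_n=(n+1)(|w_n|+3)$. Having bounded
displacement, $s$ preserves every $H$-invariant mean $\mu$.

Draw $w_n$ as a path of $s$-arrows and $t$-arrows on $|w_n|+1$ distinct
vertices, inverse letters giving reversed arrows. The $s$-arrows divide the
vertices into directed paths, possibly of length zero. Embed these as arcs of
the $s$-cycle $P_n$, together with two extra one-point arcs $a_n,b_n$, leaving
at least $n$ points between consecutive arcs. As $w_n$ is reduced, the
$t$-arrows give a partial injection of the set of endpoints of the embedded
paths. Let $t$ extend it to a permutation of this finite set. Finally, let $t$
exchange $b_n$ and $a_{n+1}$ for every $n$ and fix all remaining points. The
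action is transitive. It is faithful because $w_n$ takes one end of its path to
the other.

Let $M$ be the set of points moved by $t$. For $n\geq m$, any $m$ consecutive
points of $P_n$ include at most two points of $M$. Hence
$\sum_{j=1}^m1_M\circ s^j\leq2$ outside a finite set. Finite sets have mean
zero, so $m\mu(M)\leq2$ for all $m$. Thus $\mu(M)=0$, and $t$ preserves $\mu$
too.
\end{proof}

\section{A hyperfinite profinite action of the free group}

An action is \emph{topologically free} if the points with trivial stabilizer
form a comeager set. We obtain hyperfiniteness by comparison with the tail
relation, a device familiar from groups acting on rooted trees (compare
\cite{GN}).

\begin{proof}[Proof of Theorem \ref{profinite}]
Keep the list $w_1,w_2,\dots$. For $n\geq1$ choose a finite $\FF$-set $Q_n$
with a point $q_n$ moved by $w_n$, for instance by completing the arrows on the
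path of $w_n$ to permutations. Let $Q_0$ be a finite $\FF$-set on which $s$ is
a single cycle, and let $q_0\in Q_0$. Taking $Q_0$ large and adding fixed
points to the other sets, we can assume that $|Q_{n-1}|\geq2^n(|w_n|+2)$ for
all $n\geq1$.

We define actions on $Z_n=Q_0\times\dots\times Q_n$, compatible with the
projections, in which $s$ is a single cycle. Put $p_n=(q_0,\dots,q_n)$. Given
the action on $Z_{n-1}$, let $B_n$ be the set of at most $|w_n|+1$ points
visited when $w_n$ is applied to $p_{n-1}$ letter by letter. Pick
$z_n\in Z_{n-1}\setminus B_n$. For $u\in\{s,t\}$ set
$$u(z,q)=\begin{cases}(uz,uq)&\mbox{if }z\in B_n,\\
(uz,q)&\mbox{otherwise,}\end{cases}$$
except that $s(z_n,q)=(sz_n,\pi q)$ for a permutation $\pi$ of $Q_n$. The first
return map of $s$ to the fiber over $z_n$ is $\pi$ followed by a permutation
independent of $\pi$. Choose $\pi$ so that this map is a single cycle. Then $s$
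is a single cycle on $Z_n$. Moreover, $w_np_n=(w_np_{n-1},w_nq_n)\neq p_n$.

The inverse limit is a profinite action on $\prod_nQ_n$ preserving the product
of the uniform measures. It is minimal and ergodic, since every $Z_n$ is
transitive. The point $(q_0,q_1,\dots)$ has trivial stabilizer, so the action
is faithful. The fixed point set of a nontrivial element is closed and misses
the dense orbit of this point, so the action is topologically free.

Finally, $s$ and $t$ can change the $n$-th coordinate only if the preceding
ones form a point of $B_n\cup\{z_n\}$. This has probability at most $2^{-n}$.
By the Borel--Cantelli lemma, each generator, and hence each element of $\FF$,
changes only finitely many coordinates of almost every point. Let $E_n$ relate
two points if they lie in the same orbit and agree beyond the $n$-th
coordinate. These increasing finite Borel relations witness hyperfiniteness.
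\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} M. Ab\'ert and G. Elek, \emph{Hyperfinite actions on countable
sets and probability measure spaces}, arXiv:1105.3200.

\bibitem{AB} V. Alekseev and L. Biz, \emph{Sofic boundaries and
a-T-menability}, arXiv:2112.14760.

\bibitem{BG} N. Bergeron and D. Gaboriau, \emph{Asymptotique des nombres de
Betti, invariants $\ell^2$ et laminations}, Comment. Math. Helv. \textbf{79}
(2004), 362--395.

\bibitem{Dou} E. K. van Douwen, \emph{Measures invariant under actions of
$F_2$}, Topology Appl. \textbf{34} (1990), 53--68.

\bibitem{El} G. Elek, \emph{The combinatorial cost}, Enseign. Math.
\textbf{53} (2007), 225--235.

\bibitem{ET} G. Elek and \'A. Tim\'ar, \emph{Quasi-invariant means and Zimmer
amenability}, arXiv:1109.5863.

\bibitem{Fro} Z. Frol\'{\i}k, \emph{Fixed points of maps of $\beta N$}, Bull.
Amer. Math. Soc. \textbf{74} (1968), 187--191.

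\bibitem{GN} R. Grigorchuk and V. Nekrashevych, \emph{Amenable actions of
nonamenable groups}, J. Math. Sci. \textbf{140} (2007), 391--397.

\bibitem{GWY} E. Guentner, R. Willett and G. Yu, \emph{Dynamic asymptotic
dimension: relation to dynamics, topology, coarse geometry, and
$C^*$-algebras}, Math. Ann. \textbf{367} (2017), 785--829.

\bibitem{Kar} J. J. Karaganis, \emph{On the cube of a graph}, Canad. Math.
Bull. \textbf{11} (1968), 295--296.

\bibitem{Kat} M. Kat\v{e}tov, \emph{A theorem on mappings}, Comment. Math.
Univ. Carolinae \textbf{8} (1967), 431--433.

\bibitem{KM} A. S. Kechris and B. D. Miller, \emph{Topics in orbit
equivalence}, Lecture Notes in Math. \textbf{1852}, Springer, 2004.

\bibitem{Sew} B. Seward, \emph{Burnside's Problem, spanning trees and
tilings}, Geom. Topol. \textbf{18} (2014), 179--210.

\end{thebibliography}

\end{document}
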